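# Cliques and the sum of squares of degrees in a graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a simple graph $G$ with $v$ vertices and $e$ edges, write $P_2(G)$ for the sum of the squares of its degrees and $N_r(G)$ for its number of $r$-cliques. The clique density theorem gives the asymptotic minimum of $N_r(G)$, and the graphs that attain it are usually irregular. We determine the asymptotic minimum of $N_r(G)$ under an arbitrary upper bound on $P_2(G)$, for every $r$ and every edge density.

This follows from a stronger statement. For each edge density there is an explicit one-parameter family of graphs such that every graph $G$ of that density is dominated by a single member of the family. That member has asymptotically no more $r$-cliques than $G$, for all $r$ at once, and its degree distribution is majorized by that of $G$. Thus the same family is optimal for all clique counts and all convex functions of the degrees.

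## 1. Introduction

Let $\mathcal G(v,e)$ denote the class of simple graphs of order $v$ and size $e$. For $G\in\mathcal G(v,e)$ with degrees $d_1,\dots,d_v$, put $P_2(G)=\sum d_i^2$, and let $N_r(G)$ be the number of copies of $K_r$ in $G$. We answer two questions.

1. How small can $N_r(G)$ be if $G\in\mathcal G(v,e)$ and $P_2(G)$ is at most a given number?
2. Do the optimal constructions change when we change $r$, or replace the squares by another convex function of the degrees?

Each of the two quantities is well understood by itself. Ahlswede and Katona [2] proved that $P_2$ is largest at the quasi-star or the quasi-complete graph. Ábrego, Fernández-Merchant, Neubauer and Watkins [1] decided which of the two is better and listed all maximizers. Their problem is tied to cliques by Goodman's identity [7],
$$N_3(G)+N_3(\overline G)=\binom v3-(v-1)e+\tfrac12P_2(G),$$
a connection used by Olpp [15] and recently extended to larger cliques in [3].

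The asymptotic minimum of $N_r$ on $\mathcal G(v,e)$ is given by the clique density theorem. It was conjectured by Lovász and Simonovits [12], and proved by Razborov [17] for $r=3$, by Nikiforov [14] for $r=4$, and by Reiher [18] for all $r$. The asymptotically extremal graphs are described in [16] and [9]. When the minimum is positive, they are not close to regular except at the Turán densities. So there is a conflict between having few cliques and having small $P_2$.

At the regular end of this conflict is Lo's problem [11] on the number of cliques forced by the minimum degree. Lo proposed an extremal family and proved its optimality for minimum degree at most $3v/4$. The triangle case is closely related to Chase's theorem [5] on graphs of bounded maximum degree.

For $r=3$, our first question belongs to the study of three-vertex densities by Huang, Linial, Naves, Peled and Sudakov [8] and by Glebov, Grzesik, Hu, Hubai, Král' and Volec [6]. Recent refinements of the clique density theorem prescribe the densities of smaller cliques instead of information on the degrees [4, 10, 13]. For $r\ge4$ we know of no earlier sharp answer between the regular case and the unconstrained one.

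Our main result, Theorem 1, says that one family of graphs is optimal for all $r$ and all convex functions simultaneously. Corollary 1 gives the explicit answer to the first question. Theorem 2 is the weighted inequality behind both.

The proof uses the clique density theorem as an ingredient. It also borrows two ideas. Optimizing vertex weights and applying induction to neighborhoods comes from [17, 14, 18]. Averaging over the deletion of a vertex's non-neighbors is, in complementary form, the idea of [5]. The difficulty here is that the degrees are controlled only on average, so the contribution of a single vertex can be negative. We transfer these losses between non-adjacent vertices in such a way that they cancel.

## 2. Statements of the main results

### 2.1 The graphs $H(x,a)$

We call $x=2e/v^2$ the *edge density*. For $x<1/2$ there are nearly regular bipartite graphs of density $x$, so there is no conflict. Assume therefore that $1/2\le x<1$, and define the integer $k\ge1$ and the number $a^*$ by
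$$\frac{k}{k+1}\le x<\frac{k+1}{k+2},\qquad a^*=\frac1{k+2}\left(1+\sqrt{\frac{(k+2)(1-x)-1}{k+1}}\right).$$
Thus $a^*$ is the larger root of $(k+1)a^2+(1-(k+1)a)^2=1-x$, and $1-x\le a^*\le 1/(k+1)$.

For $1-x\le a\le a^*$, define $b$ and $q$ by
$$b=1-ka,\qquad ka^2+b(b-q)=1-x .$$
The inequality $a\ge1-x$ gives $b-q\le a\le b$. The inequality $a\le a^*$ gives $b(b-q)\ge a^2+(b-a)^2\ge b^2/2$. Hence $0\le q\le b/2$.

The graph $H(x,a)$ is the join of $k$ independent sets of size $av$ and a $qv$-regular bipartite graph on $bv$ vertices. We round these numbers when necessary and let $v\to\infty$. The edge density of $H(x,a)$ is $x$, and its degrees are $(1-a)v$ and $(ka+q)v$. Its number of $r$-cliques is $T_r(x,a)v^r$, where
$$T_r(x,a)=\binom kr a^r+\binom k{r-1}a^{r-1}b+\frac12\binom k{r-2}a^{r-2}bq .$$

For $a=1-x$ this is Lo's regular construction. For $a=a^*$ it attains the clique density theorem. Complements of some intermediate members, with $k=2$, occur in [6].

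### 2.2 One family is optimal for all cliques and all convex functions

**Theorem 1.** *Let $G\in\mathcal G(v,e)$ have edge density $x\ge1/2$. There is an $a\in[1-x,a^*]$ such that both of the following hold.*

1. *For every $r\ge3$,*
$$N_r(G)\ge T_r(x,a)\,v^r .$$
2. *For every convex function $\Phi$ on $[0,1]$,*
$$\frac1v\sum_{i=1}^v\Phi(d_i/v)\ \ge\ ka\,\Phi(1-a)+b\,\Phi(ka+q).$$

These inequalities have no error terms. The graph $H(x,a)$ gives equality in all of them when no rounding is needed, and asymptotic equality for continuous $\Phi$ in general.

No member of the family is redundant. As $a$ increases, $T_r(x,a)$ strictly decreases for $3\le r\le k+2$, while $P_2$ strictly increases. We do not classify all cases of equality.

### 2.3 The sum of squares and other degree conditions

For $V\ge0$, let $a(V)$ be the unique root in $[1-x,1/k)$ of
$$ka\,(a-1+x)^2=V(1-ka).$$

**Corollary 1.** *If $G\in\mathcal G(v,e)$ has edge density $x\ge1/2$ and $P_2(G)\le(x^2+V)v^3$, then for every $r\ge3$*
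$$N_r(G)\ \ge\ T_r\bigl(x,\min\{a(V),a^*\}\bigr)\,v^r .$$
*This is asymptotically sharp for all $x$, $V$ and $r$.*

For example, take $x=7/10$ and $r=4$. The minimum of $N_4/v^4$ is $0.0018$ at $V=0$. It decreases strictly to about $0.001754$ at $V\approx0.00036$, and is constant from there on.

**Corollary 2.** *Let $\Psi(G)$ be a continuous nondecreasing function of finitely many quantities of the forms $N_r(G)/v^r$ and $\frac1v\sum\Phi(d_i/v)$, with $\Phi$ continuous and convex. Then every graph of edge density $x\ge1/2$ satisfies*
$$\Psi(G)\ge\min_{1-x\le a\le a^*}\ \lim_{v\to\infty}\Psi(H(x,a)).$$

In particular, minimizing any nonnegative combination of clique densities and star densities at a given edge density is a problem in one real variable.

**Corollary 3.** *If $G\in\mathcal G(v,e)$ has edge density $x\ge1/2$ and minimum degree at least $(1-\mu)v$, then $N_r(G)\ge T_r(x,\min\{\mu,a^*\})v^r$ for every $r\ge3$. This is asymptotically sharp for all $\mu\ge1-x$.*

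### 2.4 Weighted graphs

Fix a graph with adjacency matrix $(A_{ij})$. We write $j\not\sim i$ when $A_{ij}=0$, which includes the case $j=i$. A *weighting* is a nonnegative vector $y$ indexed by the vertices, and inequalities between vectors are coordinatewise. Put
$$|y|=\sum_i y_i,\qquad A(y,y')=\sum_{i,j}A_{ij}y_iy'_j,\qquad B(y,y')=\sum_{i,j}(1-A_{ij})y_iy'_j .$$

Let $y^i$ be the restriction of $y$ to the neighbors of $i$, and let $y^{ij}=(y^i)^j$. The *non-degree* of $i$ is $h_i(y)=|y|-|y^i|$. Let $N_s(y)$ be the sum, over all $s$-cliques, of the product of the weights. Then
$$\partial N_s(y)/\partial y_i=N_{s-1}(y^i).$$

We compare $y$ with a complete multipartite graph having $m$ parts of weight $1$ and one part of weight $|y|-m$. For $2\le s\le m+1$, the *deficit* of $s$-cliques is
$$Y_{m,s}(y)=\frac{2}{\binom{m-1}{s-2}}\left[\binom ms+(|y|-m)\binom m{s-1}-N_s(y)\right].$$
The deficit of edges is
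$$X_m(y):=Y_{m,2}(y)=2m|y|-m(m+1)-A(y,y)=B(y,y)-m-(|y|-m)^2. \tag{1}$$
As usual, $\xi_+=\max\{\xi,0\}$ and $\xi_-=\max\{-\xi,0\}$.

**Theorem 2.** *Let $k\ge1$, $3\le r\le k+2$ and $0\le\theta\le1$. Suppose that a weighting $w$ satisfies $X_{k+1}(w)\ge0$ and*
$$\sum_i w_i\,(h_i(w)-\theta)_+\le k(1-\theta). \tag{2}$$
*Then $Y_{k+1,r}(w)\le X_{k+1}(w)$.*

## 3. Two bounds on the deficit

Fix a weighting $y$ and put $n=|y|$. For a real number $t$, let $K_{m,s}(t)$ be the coefficient of $z^s$ in $(1+tz)^m(1+(n-mt)z)$. Let
$$E_m(t)=2K_{m,2}(t)=n^2-mt^2-(n-mt)^2 .$$
This function decreases for $t\ge n/(m+1)$. Differentiation gives
$$K_{m,s}'(t)=\tfrac12\tbinom{m-1}{s-2}t^{s-2}E_m'(t). \tag{3}$$

We use the following theorem. Its weighted form follows from the unweighted one by blowing up the vertices.

**Clique density theorem** [18]. *If $n/(m+1)\le t\le n/m$ and $A(y,y)\ge E_m(t)$, then $N_s(y)\ge K_{m,s}(t)$ for every $s\ge2$.*

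We also put
$$S_{m,s}(t)=K_{m,s}(t)-\tfrac12\tbinom{m-1}{s-2}t^{s-2}\bigl(E_m(t)-A(y,y)\bigr).$$
By (3),
$$S_{m,s}'(t)=-\tfrac{s-2}2\tbinom{m-1}{s-2}t^{s-3}\bigl(E_m(t)-A(y,y)\bigr). \tag{4}$$
Applied to $y/a$, Theorem 2 reads as follows. If $a>0$, $0\le\theta\le a$ and $E_{k+1}(a)\ge A(y,y)$, then
$$\sum_i y_i(h_i(y)-\theta)_+\le ka(a-\theta)\quad\Longrightarrow\quad N_r(y)\ge S_{k+1,r}(a). \tag{5}$$

The first lemma deals with a negative deficit of edges.

**Lemma 1.** *Let $2\le s\le k+1$. If $|y|\le k+1$ and $X_k(y)\le0$, then $Y_{k,s}(y)\le\frac12\max\{X_k(y),-\frac14\}$.*

*Proof.* We may assume that $s\ge3$ and, by continuity, that $n>0$. Write $E=E_k$, $K=K_{k,s}$, $c=\frac12\binom{k-1}{s-2}$ and $t_0=n/(k+1)\le 1$.

Let $\mathcal F$ be the continuous nondecreasing function defined by $\mathcal F(E_m(t))=K_{m,s}(t)$ for $m\ge1$ and $n/(m+1)\le t\le n/m$, and by $\mathcal F=0$ on the negative numbers. Then $N_s(y)\ge\mathcal F(A(y,y))$.

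By (3), the slope of $\mathcal F$ on its $m$th piece is $\frac12\binom{m-1}{s-2}t^{s-2}$. Both $\binom{m-1}{s-2}m^{2-s}$ and $\binom{m-1}{s-2}(m+1)^{2-s}$ are nondecreasing in $m$. Hence the slope is at most $c(n/k)^{s-2}$ to the left of $E(n/k)$, and at least $ct_0^{s-2}$ to the right of $E(t_0)$.

It follows that $\mathcal F(E(t))\ge K(t)$ for $t_0\le t\le1$. Indeed, equality holds for $t\le n/k$, and for larger $t$ we compare the first slope bound with (3).

Put $\xi=\min\{-X_k(y),1/4\}$, so that $A(y,y)\ge E(1)+\xi$. Let $t$ be the least number in $[t_0,1]$ with $E(t)\le E(1)+\xi$. Since
$$E(t)-E(1)=k(k+1)\bigl[(1-t_0)^2-(t-t_0)^2\bigr]\ge k(k+1)(1-t)^2,$$
we have $t\ge1-1/(2k)$, and so $t^{s-2}\ge1/2$. Now (3), together with the second slope bound when $t=t_0$, gives
$$N_s(y)\ge\mathcal F(E(1)+\xi)\ge K(1)+c\,t^{s-2}\xi\ge K(1)+c\xi/2 .$$
This says that $Y_{k,s}(y)\le-\xi/2$. ∎

The second lemma is the form in which we use the induction hypothesis. From now on
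$$\lambda=\frac1{2-\theta},\qquad\text{so that}\qquad\theta\le\lambda\le1 .$$

**Lemma 2.** *Let $k\ge2$, and suppose that Theorem 2 holds with $k-1$ in place of $k$. Let $0\le\theta\le1$ and $X_k(y)\ge0$, and suppose that*
$$\sum_i y_i(h_i(y)-\theta)_+\le F\le k(1-\theta).$$
*Put $a=\lambda(1+F/(k-1))$. Then $Y_{k,s}(y)\le a^{s-2}X_k(y)$ for $2\le s\le k+1$.*

*Proof.* Assume $s\ge3$, and put $\rho=n-k$. The hypothesis gives $B(y,y)\le\theta n+F\le k+\theta\rho$. By (1), $\rho^2\le\theta\rho$. Thus $0\le\rho\le\theta$, $t_0:=n/(k+1)\le1$, and $B(y,y)\le n\le n^2/k$.

The function
$$D(t)=E_k(t)-A(y,y)=B(y,y)-kt^2-(n-kt)^2$$
decreases on $[t_0,\infty)$. Since $D(1)=X_k(y)\ge0\ge D(n/k)$, it has a zero $t^*\in[1,n/k]$. The clique density theorem gives $N_s(y)\ge S_{k,s}(t^*)$.

Next, $a\ge\lambda\ge\theta$ and
$$F=(k-1)\bigl(a(2-\theta)-1\bigr)\le(k-1)a(a-\theta).$$
From $D(t_0)\ge0$ we get $B(y,y)\ge nt_0$, and hence $F\ge(k+1)t_0(t_0-\theta)$. These two bounds force $a\ge t_0$. If $a<t^*$, then $D(a)\ge0$, and (5) for $k-1$ gives $N_s(y)\ge S_{k,s}(a)$.

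In either case $N_s(y)\ge S_{k,s}(t)$ for $t=\min\{a,t^*\}\ge t_0$. Put $c=\frac12\binom{k-1}{s-2}$. By (4) and the monotonicity of $D$,
$$S_{k,s}(t)\ge S_{k,s}(1)-cD(1)(t^{s-2}-1)=K_{k,s}(1)-cD(1)t^{s-2}.$$
Since $t\le a$, the lemma follows. ∎

## 4. Proof of Theorem 2

We use induction on $k$. The argument includes the case $k=1$, for which no induction hypothesis is needed. Write
$$X=X_k,\qquad Y=Y_{k,r-1},\qquad \Lambda=\frac{k}{r-2}\,(X_{k+1}-Y_{k+1,r}).$$
We must prove that $\Lambda(w)\ge0$. Pascal's identity gives
$$\frac{\partial\Lambda}{\partial y_i}(y)=-Y(y^i) \tag{6}$$
and
$$\Lambda=\begin{cases}\dfrac{kX-(k-r+2)Y_{k,r}}{r-2}&\text{if } r\le k+1,\\[2mm] X+2N_r&\text{if } r=k+2.\end{cases} \tag{7}$$

### 4.1 A minimal counterexample

Suppose that the theorem fails. Lowering weights preserves (2). Among all weightings that lie below the counterexample and satisfy $X_{k+1}\ge0$, choose $w$ to minimize $\Lambda$. Discard the vertices of weight zero, and put $n=|w|$ and $h_i=h_i(w)$.

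For $y\le w$, condition (2) gives
$$B(y,w)\le k+\theta\rho,\qquad\text{where }\rho=|y|-k. \tag{8}$$
By (1), this is equivalent to
$$X(y)+B(y,w-y)\le\rho(\theta-\rho). \tag{9}$$
In particular, $X(y)\ge0$ implies $0\le\rho\le\theta$.

Taking $y=w$ in (8) and using $X_{k+1}(w)\ge0$, we get $1+(n-k-1)^2\le\theta(n-k)$. It follows that
$$k+1\le n\le k+2\theta,\qquad\theta\ge2/3. \tag{10}$$

If $X_{k+1}(w)=0$, the clique density theorem gives $\Lambda(w)\ge0$. So $X_{k+1}(w)>0$, and any weight can be lowered slightly without violating the constraints. By (6), $Y(w^i)\ge0$ for every vertex $i$.

We claim that
$$X(w^i)\ge0\quad\text{for every vertex }i. \tag{11}$$
If $|w^i|\le k+1$, this follows from Lemma 1. Suppose that $n'=|w^i|>k+1$. Then (8) gives $B(w^i,w^i)\le n'\le n'^2/(k+1)$, and the clique density theorem yields
$$N_{r-1}(w^i)\ge\binom{k+1}{r-1}\Bigl(\frac{n'}{k+1}\Bigr)^{r-1}>\binom k{r-1}+(n'-k)\binom k{r-2}.$$
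This contradicts $Y(w^i)\ge0$, and (11) is proved.

Consequently
$$k\le|w^i|\le k+\theta,\qquad h_i\le2\lambda. \tag{12}$$

### 4.2 The induction hypothesis

For $y\le w$, define
$$F(y)=\sum_i y_i(h_i-\theta)_+,\qquad\Delta(y)=\lambda F(y)-(k-1)(1-\lambda),\qquad g(y)=\Bigl(1+\frac{\Delta(y)}{k-1}\Bigr)^{r-3}.$$
If $k=1$, then $r=3$ and we set $g=1$. The function $g$ is positive, convex and nondecreasing. By (2), $\Delta\le1-\lambda$. By (10), $1-\lambda\le1/4$, so $g\le\exp(1/4)<3/2$.

If $y'\le y\le w$ and $X(y')\ge0$, then
$$Y(y')\le g(y)X(y'),\qquad\Lambda(y')\ge g(y)(1-\Delta(y))X(y'). \tag{13}$$
For $k=1$ this follows from $Y=X$, from $\Delta\ge0$, and from (7).

For $k\ge2$, apply Lemma 2 to $y'$ with $F=F(y)$, so that $a=1+\Delta(y)/(k-1)$. The first inequality is immediate. For the second, use (7) and
$$\frac{ka^{3-r}-(k-r+2)a}{r-2}\ge1-(k-1)(a-1).$$
Here the left side is convex in $a$, and the right side is its tangent at $a=1$.

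Now put
$$\varphi_i=(1-\lambda/h_i)_+ .$$
By (12), $0\le\varphi_i\le1/2$. Also $\varphi_i\le\lambda(h_i-\theta)_+$, because $h_i+1/h_i\ge2$. Therefore
$$1-\Delta(w^i)\ge\lambda+\sum_{j\not\sim i}w_j\varphi_j. \tag{14}$$

### 4.3 Averaging

For $j\not\sim i$, let
$$I_{ij}=\int_0^1Y\bigl((1-t)w^i+tw^{ij}\bigr)\,dt .$$
Integrating (6) along the segment from $w$ to $w^j$ gives
$$\Lambda(w)=\Lambda(w^j)-\sum_{i\not\sim j}w_iI_{ij}.$$
Multiply by $w_j$ and sum over $j$. This gives
$$n\Lambda(w)=\sum_iw_i\Bigl(\Lambda(w^i)-\sum_{j\not\sim i}w_jI_{ij}\Bigr). \tag{15}$$

Define
$$Z_i=g(w^i)\max_{0\le y\le w^i}X(y).$$
By (11), $Z_i\ge0$. The central step is the next lemma, whose proof occupies Section 5.

**Lemma 3.** *For every vertex $i$,*
$$\Lambda(w^i)-\sum_{j\not\sim i}w_jI_{ij}\ \ge\ \sum_{j\not\sim i}w_j\,(Z_i\varphi_j-\varphi_iZ_j).$$

The expression $Z_i\varphi_j-\varphi_iZ_j$ is antisymmetric in $i$ and $j$. So (15) and Lemma 3 give $n\Lambda(w)\ge0$. This contradiction proves Theorem 2. ∎

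## 5. Proof of Lemma 3

Fix $i$, and write $h=h_i$, $\varphi=\varphi_i$ and $g=g(w^i)$. Let $u$ maximize $X$ among the weightings below $w^i$, and put
$$Q=w^i-u,\qquad X^*=X(u),\qquad X_0=X(w^i),\qquad\varepsilon=X^*-X_0 .$$
Then $Z_i=gX^*$ and $0\le\varepsilon\le X^*$.

Let $\beta_l=k-|u^l|$. For every real vector $y$,
$$X(u+y)=X^*+2\sum_l\beta_ly_l-A(y,y). \tag{16}$$
By maximality, $\beta_l\ge0$ when $u_l>0$, and $\beta_l\le0$ when $Q_l>0$.

Let $c_l$ be the total $w$-weight of the vertices adjacent to neither $i$ nor $l$. For $y\le w^i$ we have $B(y,w-y)\ge\sum_ly_lc_l$. So (9) and (11) give
$$\sum_lw^i_lc_l\le\tfrac14. \tag{17}$$

Finally, let $\psi(\xi)=\max\{\xi,\ \xi/3,\ -1/12\}$. This function is nondecreasing, and
$$\psi(\xi-\gamma)\le\xi-\gamma/3\qquad(\xi\ge0,\ 0\le\gamma\le1/4). \tag{18}$$
By (13), Lemma 1 and $g<3/2$,
$$Y(y)\le g\,\psi(X(y))\qquad\text{for all }y\le w^i. \tag{19}$$

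### 5.1 A lower bound for $\Lambda(w^i)$

Let $y=u+tQ$ with $0\le t\le1$, and let $Q_l>0$. Put
$$\ell_l=|y^l|-k\ge-\beta_l\ge0,\qquad\gamma_l=\sum_{l'}y^l_{l'}c_{l'} .$$
By (17), $\gamma_l\le1/4$. By (9), $X(y^l)\le\theta\ell_l-\gamma_l$. Hence (6), (18) and (19) give
$$\frac{\partial\Lambda}{\partial y_l}\ge g\Bigl(\frac{\gamma_l}3-\theta\ell_l\Bigr),\qquad\text{while}\qquad\frac{\partial X}{\partial y_l}=-2\ell_l .$$

Note that $\sum_lQ_l\gamma_l=\sum_{j\not\sim i}w_jA(Q,y-y^j)$. Integrating over $t$ and applying (13) to $u$, we obtain
$$\frac{\Lambda(w^i)}g\ \ge\ (1-\Delta(w^i))X^*-\frac{\theta\varepsilon}2+\frac13\sum_{j\not\sim i}w_j\Gamma_j, \tag{20}$$
where
$$\Gamma_j=A\bigl(Q,\ (u-u^j)+\tfrac12(Q-Q^j)\bigr).$$

### 5.2 An upper bound for $I_{ij}$

Fix $j\not\sim i$. Put $P=u-u^j$ and $R=Q-Q^j$, so that $w^i-w^{ij}=P+R$. Define
$$X_1=X(w^{ij}),\qquad L=\sum_lP_l\beta_l,\qquad M=A(P+R,P+R),\qquad M'=A(P,P)-2A(P,Q^j),$$
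$$T=X^*-(X_1)_+,\qquad m=\max\{M'-(X_1)_-,\ -1/4\}.$$
Both $L$ and $T$ are nonnegative, and
$$M-M'=2A(P,Q)+A(R,R)\le2\Gamma_j. \tag{21}$$
Taking $y=Q^j-P$ in (16) gives $X^*-X_1\ge2L+M'$. That is,
$$M'-(X_1)_-\le T-2L. \tag{22}$$

Along the segment that defines $I_{ij}$, the value of $X$ is
$$X_t=(1-t)X_0+tX_1+t(1-t)M .$$
Put $\alpha=1-g(w^{ij})/g\in[0,1]$. We claim that
$$\frac{I_{ij}}g\le\frac{X_0+(X_1)_+}2+\frac16\max\Bigl\{M-(X_1)_-,-\frac14\Bigr\}-\varphi\alpha(X_1)_++\frac{\varphi\varepsilon}2. \tag{23}$$
There are three cases.

*Case 1: $X_1\ge0$.* Here $X_t\ge0$ for all $t\in[0,1]$. By (13) and the convexity of $g(\cdot)$,
$$\frac{I_{ij}}g\le\int_0^1(1-\alpha t)X_t\,dt\le\frac{X_0+X_1}2+\frac M6-\alpha\Bigl(\frac{X_0}6+\frac{X_1}3\Bigr).$$
Since $\varphi\le1/2$ and $X_1\le X_0+\varepsilon$, we have
$$\varphi X_1-\frac{X_0}6-\frac{X_1}3\le\Bigl(\varphi-\frac13\Bigr)_+\varepsilon\le\frac{\varphi\varepsilon}2 .$$
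This gives (23).

*Case 2: $-M\le X_1<0$.* Here $\psi(X_t)\le(1-t)X_0+t(1-t)(M+X_1)$. Now apply (19) and integrate.

*Case 3: $X_1<-M$.* Put $\gamma=\min\{-X_1-M,\ 1/4\}$. Then $X_t\le(1-t)X_0-t\gamma$, so (18) gives $\psi(X_t)\le(1-t)X_0-t\gamma/3$. Again apply (19) and integrate. This proves (23).

Since $w^{ij}\le w^j$, we have $(1-\alpha)(X_1)_+\le Z_j/g$. Also
$$\frac{X_0+(X_1)_+}2=(1-\varphi)X^*+\varphi(X_1)_+-\frac\varepsilon2-\Bigl(\frac12-\varphi\Bigr)T .$$
Substituting these relations and (21) into (23), we get
$$\frac{I_{ij}}g\le(1-\varphi)\Bigl(X^*-\frac\varepsilon2\Bigr)+\frac{\varphi Z_j}g+\frac{\Gamma_j}3+\omega_j, \tag{24}$$
where
$$\omega_j=\frac m6-\Bigl(\frac12-\varphi\Bigr)T .$$

Multiply (24) by $w_j$, sum over $j\not\sim i$, and subtract the result from (20). The terms $\Gamma_j$ cancel. Using (14), $h(1-\varphi)\le\lambda$ and $\theta\le\lambda$, we find
$$\Lambda(w^i)-\sum_{j\not\sim i}w_jI_{ij}\ge\sum_{j\not\sim i}w_j(Z_i\varphi_j-\varphi Z_j)-g\sum_{j\not\sim i}w_j\omega_j .$$
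It remains to prove that
$$\sum_{j\not\sim i}w_j\omega_j\le0. \tag{25}$$

### 5.3 The case $\varphi\le1/3$

By (22), $m\le T$. Hence $\omega_j\le(\varphi-1/3)T\le0$ for every $j$, and (25) holds.

### 5.4 The case $\varphi>1/3$

In this case some $\omega_j$ may be positive. We use the fact that (11) also holds at the neighbors of $i$. Put $\rho=|u|-k$, so that $0\le\rho\le\theta$.

**Lemma 4.** *If $0\le\beta_l\le\theta/2$, then*
$$\sum_{j\not\sim i,\ j\not\sim l}w_j\,|u^l-u^{lj}|\le\rho\beta_l .$$

*Proof.* Write $\beta=\beta_l$ and $\rho'=|w^l|-k$. Split $w$ into the four weightings
$$C=u^l,\qquad U=u-u^l,\qquad U'=w^l-u^l,\qquad W=w-u-U' .$$
Then $|C|=k-\beta$, $|U|=\rho+\beta$ and $|U'|=\rho'+\beta$. The sum in the lemma is at most $J:=B(W,C)$.

By (8),
$$B(C,C)+B(U,C)+B(U',C)+J\le k-\theta\beta .$$
Since $X(u)\ge0$, we also have
$$k+\rho^2\le B(C,C)+2B(U,C)+(\rho+\beta)^2 .$$
Together these give
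$$B(U,C)-B(U',C)-J\ge\beta(\theta-\beta-2\rho). \tag{26}$$
In the same way, $X(w^l)\ge0$ gives (26) with $U,\rho$ and $U',\rho'$ interchanged. Put $\eta=\theta-\rho'-\beta$. Adding the two inequalities yields $J\le\beta(\rho-\eta)$, which settles the case $\eta\ge0$.

Suppose that $\eta<0$. Applying (9) to $w^l$ gives
$$B(U,C)+J\le\rho'(\theta-\rho')=\beta(\theta-\beta)+(\theta-2\beta)\eta-\eta^2\le\beta(\theta-\beta).$$
With (26), this gives $2J\le2\rho\beta$. ∎

Put
$$\sigma=2\lambda-h,\qquad\tau=\lambda-2\sigma .$$
Since $\varphi>1/3$, we have $0\le\sigma<\lambda/2$ and $0<\tau\le1$. By (10), $\rho\le n-h-k\le\sigma$. Moreover,
$$6h\,\omega_j=hm-3\sigma T,\qquad h-3\sigma=2\tau .$$

Call a vertex $l$ *small* if $u_l>0$ and $\beta_l\le\tau/3$. Lemma 4 applies to small vertices, because $\tau/3\le1/3\le\theta/2$. For small $l$, (12) gives
$$c_l=h-|w^l|+|w^{il}|\ge h-\theta-\beta_l\ge2\tau/3. \tag{27}$$

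For $j\not\sim i$ and $P=u-u^j$, define
$$L_j=\sum_{l\text{ small}}P_l\beta_l,\qquad M_j=\sum_{l\text{ small}}P_l\,|P^l| .$$
By (27) and (17), $L_j\le\frac12\sum_lu_lc_l\le\frac18$. We claim that
$$3h\,\omega_j\le\tau M_j-3\sigma L_j. \tag{28}$$

If $m=-1/4$, then $6h\omega_j\le-h/4\le-3\sigma/4\le-6\sigma L_j$, and (28) follows.

Otherwise $m=M'-(X_1)_-$. Now (22) gives $T\ge m+2L$, and so
$$3h\,\omega_j\le\tau m-3\sigma L,\qquad m\le\min\{A(P,P),\ X^*-2L\}. \tag{29}$$
Let $t=1$ if $|P|\le\rho$, and let $t=\rho/|P|$ otherwise. In the second case $|u-tP|=k$, so (9) and (16) give $X^*\le2tL+t^2A(P,P)$. In both cases, therefore,
$$m\le tA(P,P)=\sum_lP_l\cdot t|P^l|\le M_j+\sigma\sum_{l\text{ not small}}P_l\le M_j+\frac{3\sigma}\tau(L-L_j).$$
Substituting this into (29) proves (28).

Finally, Lemma 4 and (27) give
$$\tau\sum_{j\not\sim i}w_jM_j\le\tau\sigma\sum_{l\text{ small}}u_l\beta_l\le3\sigma\sum_{l\text{ small}}u_lc_l\beta_l=3\sigma\sum_{j\not\sim i}w_jL_j .$$
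Together with (28), this proves (25), and with it Lemma 3. ∎

## 6. Proofs of Theorem 1 and Corollaries 1, 2 and 3

Give every vertex of $G$ the weight $1/v$. Then $|w|=1$, $A(w,w)=x$, $N_r(w)=N_r(G)/v^r$ and $h_i=1-d_i/v$.

For $1-x\le a\le a^*$, we have $E_{k+1}(a)\ge x$, with equality exactly at $a^*$. The number $T_r(x,a)$ is the coefficient of $z^r$ in
$$(1+az)^k\bigl(1+bz+\tfrac12bqz^2\bigr)=(1+az)^{k+1}\bigl(1+(b-a)z\bigr)-\tfrac12\bigl(E_{k+1}(a)-x\bigr)z^2(1+az)^k .$$
Hence $T_r(x,a)=S_{k+1,r}(a)$. By (4), this is strictly decreasing in $a$ for $3\le r\le k+2$. For $r>k+2$ it is zero, and there is nothing to prove about $N_r$.

*Proof of Theorem 1.* Order the vertices by decreasing non-degree. Let $\bar h(a)$ be the average non-degree of the initial segment of weight $ka$, splitting one vertex if necessary. The function $\bar h$ is continuous and nonincreasing, and $\bar h\ge1-x$.

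If $\bar h(a^*)\ge a^*$, take $a=a^*$. Part 1 is then the clique density theorem.

Otherwise there is an $a\in[1-x,a^*)$ with $\bar h(a)=a$. Let $\theta$ be the least non-degree in the initial segment of weight $ka$. Then $0\le\theta\le a$ and
$$\sum_iw_i(h_i-\theta)_+=ka(a-\theta).$$
So (5) gives $N_r(w)\ge T_r(x,a)$ for all $3\le r\le k+2$. This proves part 1.

In both cases $\bar h(a)\ge a$. By Jensen's inequality, the average of $\Phi(d_i/v)$ does not increase when the degrees are replaced by their means on the initial segment and on its complement. The resulting distribution has two points, with weights $ka$ and $b$, and has mean $x$. Its lower point is $1-\bar h(a)\le1-a\le x$.

Move the lower point up to $1-a$, keeping the weights and the mean fixed. By convexity, this does not increase the average of $\Phi$. The upper point becomes $ka+q$, which proves part 2. ∎

*Proof of Corollary 1.* Apply Theorem 1 with $\Phi(\xi)=(\xi-x)^2$. This gives
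$$V\ge\frac{P_2(G)}{v^3}-x^2\ge\frac{ka(a-1+x)^2}{1-ka}.$$
The right side is strictly increasing in $a$, so $a\le\min\{a(V),a^*\}$. The bound follows because $T_r(x,a)$ is nonincreasing in $a$. The graphs $H(x,\min\{a(V),a^*\})$ attain it asymptotically. ∎

*Proof of Corollary 2.* For the value of $a$ given by Theorem 1, each argument of $\Psi$ is at least its limiting value on $H(x,a)$. ∎

*Proof of Corollary 3.* Apply Theorem 1 with $\Phi(\xi)=(1-\mu-\xi)_+$. The left side of part 2 is zero, so $a\le\mu$. The bound again follows from the monotonicity of $T_r$, and the graphs $H(x,\min\{\mu,a^*\})$ attain it asymptotically. ∎
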